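\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs, enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{introA}{Theorem~\ref{thm-structure}}
\newtheorem*{introB}{Corollary~\ref{cor-sqf}}
\newtheorem*{introC}{Theorem~\ref{thm-uct}}
\newtheorem*{introD}{Corollary~\ref{cor-vanish}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examp}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
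\newcommand{\q}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\ua}{{\underline{a}}}
\newcommand{\ux}{{\underline{x}}}
\newcommand{\uy}{{\underline{y}}}
\newcommand{\Zo}{{\underline{0}}}
\newcommand{\One}{{\underline{1}}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\Cv}{\check{C}}
\newcommand{\VD}{V\overline{[\Delta]}}
\newcommand{\La}{\Lambda}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Supp}{Supp}
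\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tors}{tors}

\begin{document}
\title{Local Cohomology of Monomial Quotients in Mixed Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13F55, 13D45, 13H10.}
\keywords{Bockstein homomorphism, Buchsbaum ring, Hochster's formula, local cohomology, monomial ideal, regular sequence, Serre conditions, $t$-Stanley-Reisner ring.}

\begin{abstract}
Hochster and Strahan expressed the local cohomology of a $t$-Stanley-Reisner ring over a discrete valuation ring as cellular sheaf cohomology. We decompose every graded component into indecomposable modules, with multiplicities given by ordinary simplicial cohomology and Bockstein maps, and we also compute the components for $t$-monomial ideals that are not square-free. We then extend their formula and vanishing criterion to monomials in a permutable regular sequence of an arbitrary Noetherian ring. Applications concern Serre conditions and the Buchsbaum property.
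\end{abstract}

\maketitle

\section{Introduction}

Hochster's formula \cite[Thm.~5.3.8]{BH98} computes the local cohomology of a Stanley-Reisner ring over a field from the cohomology of links, and Takayama \cite{Tak05} extended it to all monomial ideals. Hochster and Strahan \cite{HS26} recently proved a version for Strahan's \textit{$t$-Stanley-Reisner rings}, where one variable is replaced by a uniformizer of a discrete valuation ring. The purpose of this paper is to make their theorem explicit and to remove its restrictions on the ideal and on the ambient ring.

We fix a discrete valuation ring $V$ with uniformizer $t$, fraction field $L$ and residue field $K$. In mixed characteristic, $p$ is the characteristic of $K$ and $e$ is the ramification index, so that $pV=t^eV$. A \textit{$t$-monomial ideal} of $V[\ux]=V[x_1,\ldots,x_n]$ is an ideal generated by monomials in $t,x_1,\ldots,x_n$. For a simplicial complex $\Delta$ on $\{0,\ldots,n\}$, with the vertex $0$ corresponding to $t$, the ring $\VD$ is the quotient of $V[\ux]$ by the square-free $t$-monomials of the non-faces. Put $\m=(t,\ux)$, and for an integer vector $\ua$ put $G_\ua=\{v:a_v<0\}$.

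According to \cite[Thm.~4.21]{HS26}, the component $[H^i_\m(\VD)]_\ua$ is zero unless $\ua\le\Zo$, and is then a cohomology module of a cellular sheaf on $\link_\Delta G_\ua$ with values $L$, $V$ and $K$. Identifying this module involves an extension problem \cite[Discussion~4.19]{HS26}, which is solved there for a class of homology manifolds. We solve it for every complex. The answer depends on $e$, although the vanishing of the module does not.

Section~\ref{sec-bg} collects the facts we need about degree complexes and regular sequences. In \S\ref{sec-dvr} we compute local cohomology over $V$, and in \S\ref{sec-general} we pass to arbitrary Noetherian rings, where there is no grading. Serre conditions and the Buchsbaum property are treated in \S\ref{sec-serre}. The main results are the following four statements.

\begin{introA}
Let $R=V[\ux]/J$, where $J$ is generated by $t$-monomials in which $t$ has exponent at most $c$, and $c\ge1$. Fix $\ua\in\Z^n$ and $i$. If $V$ has mixed characteristic and $e\ge c$, then
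\[
[H^i_\m(R)]_\ua\cong (L/V)^{b}\oplus\bigoplus_{\ell=1}^{c}(V/t^\ell V)^{n_\ell}\oplus\bigoplus_{s\ge1}\ \bigoplus_{0\le k,l\le c}(V/t^{es+k-l}V)^{m_s(k,l)} .
\]
The multiplicities, given in Definition~\ref{def-inv}, are invariants of the ordinary cohomology of a chain of simplicial complexes. If $V$ contains a field, the formula holds for every $c$ with the last sum omitted.
\end{introA}

The formula can fail as soon as $e<c$ (Example~\ref{ex-sharp}). In that range we compute the module by a less economical determinantal formula, Proposition~\ref{prop-det}. For square-free ideals one has $c=1$, and no restriction remains.

\begin{introB}
Let $V$ have mixed characteristic, let $\ua\le\Zo$, and put
\[
j=i-|G_\ua|-1,\qquad \La=(\link_\Delta G_\ua)-0,\qquad B=\link_\Delta(G_\ua\cup\{0\}),
\]
where $-\,0$ denotes deletion of the vertex $0$. Then
\[
[H^i_\m(\VD)]_\ua\cong(L/V)^b\oplus K^{n_1}\oplus\bigoplus_{s\ge1}\Bigl((V/t^{es-1}V)^{m_s^-}\oplus(V/t^{es}V)^{m_s^0}\oplus(V/t^{es+1}V)^{m_s^+}\Bigr).
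\]
Here $b=\dim_L\tH^{j-1}(B;L)$ and $n_1=\dim_K\Ker\bigl(\tH^j(\La;K)\to\tH^j(B;K)\bigr)$. The numbers $m_s^-,m_s^0,m_s^+$ are given by \eqref{eq-mpm}. Their sum is the number of summands $\Z/p^s\Z$ in $\tH^j(B;\Z)$, and $m_1^-=0$.
\end{introB}

All of the summands allowed here occur (Example~\ref{ex-moore}). Thus the possible lengths of nonzero cyclic summands are exactly $1$ and the integers $\ell\ge e$ with $\ell\equiv0,\pm1\pmod e$.

Now let $\uy=y_1,\ldots,y_m$ be a permutable regular sequence in any Noetherian ring $S$. Let $I$ be a monomial ideal of $A=\Z[Y_1,\ldots,Y_m]$, and map $A$ to $S$ by $Y_v\mapsto y_v$. Put $\n=(\uy)S$, $E=H^m_\n(S)$ and $M_i=\Ext_A^{m-i}(A/I,A(-\One))$. The graded components of $M_i$ are the integral homology groups of Takayama's degree complexes $\Delta_\ua$.

\begin{introC}
There are exact sequences of $S$-modules
\[
0\to\Ext^1_A(M_{i-1},E)\to H^i_\n(S/IS)\to\Hom_A(M_i,E)\to0 .
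\]
If $I$ is the Stanley-Reisner ideal of $\Delta$, then $H^i_\n(S/IS)\cong\tH^{i-1}(\Delta;\sE)$ as $S$-modules, where $\sE$ is the cellular sheaf $F\mapsto\Ann_E(y_v:v\notin F)$.
\end{introC}

For $S=V[\ux]$ this recovers \cite[Thm.~4.21]{HS26} one degree at a time (Remark~\ref{rmk-recover}). It also leads to a vanishing criterion with no sheaves in it. Theorem~\ref{thm-criterion} gives the criterion for every $S$, and the following is its simplest case. The subgroup $\Soc_j(\ua)\subseteq\tH_j(\Delta_\ua;\Z)$ is defined in \ref{def-soc}.

\begin{introD}
Let $(S,\m)$ be a Cohen-Macaulay local ring of residual characteristic $p>0$, and let $\uy$ be a system of parameters. Then $H^i_\m(S/IS)=0$ if and only if, for every $\ua\in\Z^m$ and for $j=i-|G_\ua|-1$:
\begin{enumerate}
\item $\tH_j(\Delta_\ua;\Zp)=0$, and
\item if $p$ is a zerodivisor modulo $(y_v:v\notin G_\ua)$, then $\Soc_{j-1}(\ua)$ has no element of order $p$.
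\end{enumerate}
\end{introD}

As applications, we extend the criterion for Serre conditions in \cite[Thm.~5.18]{HS26} to Cohen-Macaulay local rings, and we determine which $t$-Stanley-Reisner rings are Buchsbaum. Real projective spaces and Moore spaces serve as examples along the way.

Several ingredients come from earlier work. The transfer of resolutions from variables to regular sequences is due to Taylor \cite{Tay66}; see also Eagon and Hochster \cite{EH74}. For square-free ideals over a field, the structure of the modules $M_i$ goes back to Gr\"abe \cite{Gra84}; see also \cite{Mus00}. Singh and Walther \cite{SW11} related Bockstein maps on links to Bockstein maps on local cohomology. The equal characteristic case of Theorem~\ref{thm-structure} is included only for comparison: it amounts to Takayama's formula together with the decomposition of persistent homology \cite{ZC05}. Li and Reidys \cite{LR22} prove a closely related structure theorem for weighted simplicial homology over a power series ring over a field. For graded components of local cohomology \textit{supported in} a $t$-monomial ideal, which is a different problem, see \cite{IP26} and its references.

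All rings are commutative and Noetherian, and all simplicial complexes are finite. We write $[m]=\{1,\ldots,m\}$.

\section{Background}\label{sec-bg}

\subsection{Degree complexes}

Reduced (co)chain complexes have the empty face in degree $-1$. The void complex, which has no faces, has zero (co)homology, and the link of a non-face is void. We write $\Gamma-v$ for the subcomplex of faces of $\Gamma$ that omit $v$. A \textit{cellular sheaf} $\mathscr F$ on $\Gamma$ is a covariant functor from the poset of faces to modules. Its cohomology $\tH^\bullet(\Gamma;\mathscr F)$ is that of the complex with terms $\bigoplus_{\dim F=q}\mathscr F(F)$ and the usual incidence signs.

Let $A=\Z[Y_1,\ldots,Y_m]$, with its $\Z^m$-grading. For $F\subseteq[m]$ put $Y^F=\prod_{v\in F}Y_v$ and $P_F=(Y_v:v\notin F)$. The graded primes of $A$ are the ideals $\p A+P_F$ with $\p\in\Spec\Z$. Fix a monomial ideal $I\subseteq A$.

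\begin{defn}[{\cite{Tak05}}]
The \textit{degree complex} of $I$ at $\ua\in\Z^m$ is
\[
\Delta_\ua=\{F\subseteq[m]\sm G_\ua\ :\ Y^\ua\notin I\,A[1/Y^{F\cup G_\ua}]\}.
\]
\end{defn}

The degree $\ua$ component of $(A/I)[1/Y^{F'}]$ is $\Z$ if $F'=F\cup G_\ua$ with $F\in\Delta_\ua$, and is zero otherwise. Hence the \v Cech complex on the variables satisfies
\begin{equation}\label{eq-tak}
[\Cv^\bullet(A/I)]_\ua\cong\tC^\bullet(\Delta_\ua;\Z)[-|G_\ua|-1].
\end{equation}
If $I=I_\Delta$ is a Stanley-Reisner ideal, then $\Delta_\ua=\link_\Delta G_\ua$ for $\ua\le\Zo$. If instead some $a_v>0$, then $\Delta_\ua$ is void or a cone with vertex $v$.

\begin{defn}\label{def-soc}
Let $v\notin G_\ua$, and let $\epsilon_v$ be the $v$th unit vector. If $a_v>0$, then $\Delta_\ua\subseteq\Delta_{\ua-\epsilon_v}$, and we let $\mu_v$ be the induced map on reduced integral homology. If $a_v=0$, then $\Delta_{\ua-\epsilon_v}=\link_{\Delta_\ua}v$, and we let $\mu_v$ be the map
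\[
\tH_j(\Delta_\ua;\Z)\to\tH_j(\Delta_\ua,\Delta_\ua-v;\Z)\cong\tH_{j-1}(\link_{\Delta_\ua}v;\Z).
\]
We define $\Soc_j(\ua)=\bigcap_{v\notin G_\ua}\Ker\mu_v\subseteq\tH_j(\Delta_\ua;\Z)$.
\end{defn}

When $\ua\le\Zo$, a class lies in $\Soc_j(\ua)$ exactly when, for each vertex, it has a representing cycle that avoids that vertex.

\subsection{Monomials in a regular sequence}

\begin{notation}\label{not-general}
Let $\uy=y_1,\ldots,y_m$ be a \textit{permutable} regular sequence in a ring $S$, that is, one which is regular in every order. Make $S$ an $A$-algebra by $Y_v\mapsto y_v$, and put
\[
R=S/IS,\qquad\n=(\uy)S,\qquad E=H^m_\n(S),\qquad E_F=\Ann_EP_F .
\]
Note that $E_F\subseteq E_{F'}$ when $F\subseteq F'$. Let $\cL_\bullet$ be a finite graded free resolution of $A/I$, for instance the Taylor resolution. With $\One=(1,\ldots,1)$, put
\[
D_i=\Hom_A(\cL_{m-i},A(-\One)),\qquad M_i=H_i(D_\bullet)=\Ext_A^{m-i}(A/I,A(-\One)).
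\]
\end{notation}

\begin{lemma}\label{lem-E}
With this notation:
\begin{enumerate}[label=(\alph*)]
\item $\cL_\bullet\otimes_AS$ is a free resolution of $R$, and $H^i_\n(R)\cong\Tor^A_{m-i}(A/I,E)\cong H^i(\Hom_A(D_\bullet,E))$.
\item $E_F\cong H^{|F|}_\n(S/P_FS)$, and $\Ext_A^r(A/P_F,E)=0$ for $r\ge1$.
\item $\Ext^1_A(A/(pA+P_F),E)\cong E_F/pE_F$ for every prime number $p$.
\item $\Ext^r_A(M,E)=0$ for $r\ge2$ and every finitely generated graded $A$-module $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The module $A/I$ has a finite filtration whose factors are twists of modules $A/P_F$. The Koszul resolution of $A/P_F$ remains acyclic over $S$, so $\Tor^A_r(A/I,S)=0$ for $r\ge1$. The \v Cech complex $\Cv^\bullet(\uy;S)$ is a bounded complex of flat $S$-modules whose only cohomology is $E$, in degree $m$. We obtain quasi-isomorphisms
\begin{equation}\label{eq-zigzag}
\Cv^\bullet(\uy;R)\longleftarrow\cL_\bullet\otimes_A\Cv^\bullet(\uy;S)\longrightarrow(\cL_\bullet\otimes_AE)[-m].
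\end{equation}
The last complex is isomorphic to $\Hom_A(D_\bullet,E)$.

(b) Self-duality of the Koszul complex and (a) give
\[
\Ext^r_A(A/P_F,E)\cong\Tor^A_{m-|F|-r}(A/P_F,E)\cong H_\n^{|F|+r}(S/P_FS).
\]
This is zero for $r\ge1$, since $\n$ is generated by $|F|$ elements modulo $P_FS$.

(c), (d) Apply $\Hom_A(-,E)$ to $0\to A/P_F\xrightarrow{p}A/P_F\to A/(pA+P_F)\to0$ and use (b). This gives (c), and it gives (d) for the quotient of $A$ by any graded prime. A graded prime filtration gives (d) in general.
\end{proof}

\subsection{The modules \texorpdfstring{$M_i$}{Mi}}

Over a field, part (d) of the next lemma can be found in \cite[\S5.7]{BH98}. We need all four parts over $\Z$.

\begin{lemma}\label{lem-M}
For $\ua\in\Z^m$ write $j=i-|G_\ua|-1$.
\begin{enumerate}[label=(\alph*)]
\item $[M_i]_{-\ua}\cong\tH_j(\Delta_\ua;\Z)$. The map $Y_v:[M_i]_{-\ua}\to[M_i]_{-\ua+\epsilon_v}$ is bijective if $v\in G_\ua$, and is $\pm\mu_v$ otherwise.
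\item $\p A+P_F\in\Supp M_i$ if and only if $\p\in\Supp_\Z\tH_j(\Delta_\ua;\Z)$ for some $\ua$ with $G_\ua\supseteq F$.
\item For a prime number $p$, we have $pA+P_F\in\Ass M_i$ if and only if $\Soc_j(\ua)$ has an element of order $p$ for some $\ua$ with $G_\ua=F$.
\item If $I=I_\Delta$, there is a graded quasi-isomorphism $D_\bullet\to D'_\bullet$, where $D'_i=\bigoplus_{F\in\Delta,\,|F|=i}A/P_F$ and the differential is made of the natural surjections with the incidence signs.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $S=A$ in \eqref{eq-zigzag}. In each multidegree, the three complexes are bounded complexes of free abelian groups of finite rank. Their graded $\Z$-duals are therefore still quasi-isomorphic. Here $E$ has as a basis the monomials with all exponents negative, so its graded dual is $A(-\One)$, and the dual of the third complex is $D_\bullet$. Thus $M_i$ is the $i$th homology of the graded dual $C^*$ of $\Cv^\bullet(A/I)$, and \eqref{eq-tak} gives the first assertion.

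The complex $[C^*]_{-\ua}$ has a basis indexed by the sets $F\cup G_\ua$ with $F\in\Delta_\ua$. Multiplication by $Y_v$ sends such a basis element to the one with the same index if that index contains $G_{\ua-\epsilon_v}$, and to zero if not. For $a_v<0$ this is a bijection of bases, and for $a_v\ge0$ it induces $\pm\mu_v$.

(b) The prime $\p A+P_F$ lies in the support exactly when it contains the annihilator of some homogeneous $\xi\in[M_i]_{-\ua}$. Multiplying $\xi$ by a large power of $Y^F$ preserves this condition, so we may require $G_\ua\supseteq F$. In that case monomials supported on $F$ act injectively on $[M_i]_{-\ua}$, by (a). Hence $\Ann_A\xi\subseteq\p A+P_F$ if and only if $\Ann_\Z\xi\subseteq\p$.

(c) Suppose that $\xi\in[M_i]_{-\ua}$ has annihilator $pA+P_F$. As before we may assume $G_\ua\supseteq F$. No $Y_v$ with $v\in G_\ua$ kills $\xi$, so $G_\ua=F$, and $\xi$ is an element of order $p$ in $\Soc_j(\ua)$. Conversely, (a) shows that such an element has annihilator $pA+P_F$.

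(d) The part of $C^*$ with multidegrees in $\N^m$ is a subcomplex of $A$-modules, and the description of the bases above identifies it with $D'_\bullet$. Every other component of $C^*$ is exact, because its degree complex is void or a cone. So $D_\bullet$ and $D'_\bullet$ are connected by graded quasi-isomorphisms. Since $D_\bullet$ is a bounded complex of graded free modules, there is a direct one.
\end{proof}

\section{Local cohomology over a discrete valuation ring}\label{sec-dvr}

In this section we attach a chain of simplicial complexes to each multidegree. We then replace the corresponding component of the \v Cech complex by a sum of two smaller complexes. One has zero differential. The other is a lattice in a minimal complex, and we put its differential in diagonal form.

\subsection{The invariants}

\begin{notation}\label{not-dvr}
Let $R=V[\ux]/J$, where $J$ is generated by $t$-monomials in which $t$ has exponent at most $c$, and $c\ge1$. Fix $\ua\in\Z^n$ and $i\in\Z$, and put $G=G_\ua$ and $j=i-|G|-1$. For $k\in\N$ let
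\[
\La_k=\{F\subseteq[n]\sm G\ :\ t^k\ux^\ua\notin J\,V[\ux][1/\ux^{F\cup G}]\}.
\]
These are simplicial complexes with $\La_0\supseteq\La_1\supseteq\cdots\supseteq\La_c=\La_{c+1}=\cdots$. Put $B=\La_c$. Let $w(F)$ be the least $k$ with $F\notin\La_k$. For $F\in B$ we set $w(F)=\infty$, and an infinite power is read as zero. Let $Q^\bullet$ be the cochain complex of the cellular sheaf $F\mapsto V/t^{w(F)}V$ on $\La_0$, whose maps are the natural surjections.
\end{notation}

\begin{lemma}\label{lem-Q}
$[H^i_\m(R)]_\ua\cong(L/V)^b\oplus\tors H^j(Q^\bullet)$, where $b=\dim_L\tH^{j-1}(B;L)$ and $\tors$ denotes the torsion submodule.
\end{lemma}

\begin{proof}
The degree $\ua$ component of $R[1/\ux^{F'}]$ is zero unless $F'=F\cup G$ with $F\subseteq[n]\sm G$, and is then $V/t^{w(F)}V$. As in \eqref{eq-tak}, it follows that $[H^i_{(\ux)}(R)]_\ua\cong H^j(Q^\bullet)$. The standard long exact sequence
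\[
\cdots\to H^{i-1}_{(\ux)}(R)\to H^{i-1}_{(\ux)}(R)_t\to H^i_\m(R)\to H^i_{(\ux)}(R)\to H^i_{(\ux)}(R)_t\to\cdots
\]
therefore gives
\[
0\to H^{j-1}(Q^\bullet)\otimes_VL/V\to[H^i_\m(R)]_\ua\to\tors H^j(Q^\bullet)\to0 .
\]
Since $Q^\bullet\otimes_VL=\tC^\bullet(B;L)$, the finitely generated module $H^{j-1}(Q^\bullet)$ has rank $b$. The first term is thus the injective module $(L/V)^b$, and the sequence splits.
\end{proof}

\begin{defn}\label{def-inv}
We keep $b=\dim_L\tH^{j-1}(B;L)$ and define two further families of numbers.
\begin{enumerate}
\item Let $K_0$ be the prime field of $K$. Let a variable $z$ act on $\bigoplus_{k\ge0}\tH^j(\La_k;K_0)$ by restriction from $\La_k$ to $\La_{k+1}$. This finitely generated graded $K_0[z]$-module is a direct sum of twists of $K_0[z]$ and of modules $K_0[z]/(z^\ell)$ with $1\le\ell\le c$. Let $n_\ell$ be the number of twists of $K_0[z]/(z^\ell)$.

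\item Suppose that $V$ has mixed characteristic. Let $U^q_k$ be the image of $\tH^q(\La_k;\Fp)\to\tH^q(B;\Fp)$, so that
\[
U_0^q\subseteq U_1^q\subseteq\cdots\subseteq U^q_c=\tH^q(B;\Fp).
\]
Let $T$ be the $p$-primary torsion subgroup of $\tH^j(B;\Z)$, and write $T[p^s]=\Ann_Tp^s$. Let $\beta:\tH^{j-1}(B;\Fp)\to T$ be the Bockstein map of $0\to\Z\xrightarrow{p}\Z\to\Fp\to0$. For $\xi\in T$, let $\bar\xi\in\tH^j(B;\Fp)$ be its reduction. For $s\ge1$ and $0\le k,l\le c$ put
\begin{align*}
W_s&=T[p^s]\big/\bigl(T[p^{s-1}]+pT[p^{s+1}]\bigr),\\
W'_{s,k}&=\text{the image in $W_s$ of }\{\xi\in T[p^s]:p^{s-1}\xi\in\beta(U_k^{j-1})\},\\
W''_{s,l}&=\text{the image in $W_s$ of }\{\xi\in T[p^s]:\bar\xi\in U^j_l\}.
\end{align*}
The dimension of $W_s$ over $\Fp$ is the number of summands $\Z/p^s\Z$ in $T$. Let $r_s(k,l)=\dim(W'_{s,k}\cap W''_{s,l})$, taken to be zero if $k$ or $l$ is negative, and set
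\[
m_s(k,l)=r_s(k,l)-r_s(k-1,l)-r_s(k,l-1)+r_s(k-1,l-1).
\]
\end{enumerate}
\end{defn}

\subsection{The structure theorem}

Let $N$ be a free $\Zp$-module of finite rank, with subspaces $U_0\subseteq\cdots\subseteq U_c=N/pN$. Call a basis of $N$ \textit{adapted} if its elements $u$ have levels $\lambda(u)\in\{0,\ldots,c\}$ such that each $U_k$ is spanned by the residues $\bar u$ with $\lambda(u)\le k$. Adapted bases exist, by lifting from $N/pN$. The following lemma is a form of the Bruhat decomposition of Iwahori and Matsumoto \cite{IM65}.

\begin{lemma}\label{lem-normal}
Let $d:N\to N^+$ be a linear map between two such modules. There are adapted bases, containing distinct elements $u_1,\ldots,u_r\in N$ and $v_1,\ldots,v_r\in N^+$ respectively, such that $du_\nu=p^{s_\nu}v_\nu$ with $s_\nu\in\N$, and $d$ kills the other basis elements of $N$.
\end{lemma}

\begin{proof}
A basis stays adapted, with the same levels, if an element is multiplied by a unit. The same is true if we add $\alpha u'$ to $u\ne u'$, provided that $\lambda(u')\le\lambda(u)$ or $p\mid\alpha$.

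We may assume $d\neq0$. Choose any adapted bases and write $du=\sum_v\alpha_{uv}v$. Let $s$ be the least $p$-adic order of an entry. Among the entries of order $s$, choose $\alpha_{u_1v_1}$ with $\lambda(u_1)-\lambda(v_1)$ as small as possible. Then $\alpha_{uv_1}$ has order greater than $s$ if $\lambda(u)<\lambda(u_1)$, and $\alpha_{u_1v}$ has order greater than $s$ if $\lambda(v)>\lambda(v_1)$. So the bases stay adapted when we replace each $u\ne u_1$ by $u-(\alpha_{uv_1}/\alpha_{u_1v_1})u_1$, and replace $v_1$ by $p^{-s}du_1$.

Now $du_1=p^sv_1$, and $d$ maps the span of the remaining basis elements of $N$ into the span of the remaining basis elements of $N^+$. Give these two spans the filtrations defined by the levels, and use induction on the rank.
\end{proof}

\begin{thm}\label{thm-structure}
Use Notation~\ref{not-dvr} and Definition~\ref{def-inv}. If $V$ has mixed characteristic and $e\ge c$, then
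\[
[H^i_\m(R)]_\ua\cong (L/V)^{b}\oplus\bigoplus_{\ell=1}^{c}(V/t^\ell V)^{n_\ell}\oplus\bigoplus_{s\ge1}\ \bigoplus_{0\le k,l\le c}(V/t^{es+k-l}V)^{m_s(k,l)} .
\]
If $V$ contains a field, the formula holds for every $c$ with the last sum omitted.
\end{thm}

\begin{proof}
By Lemma~\ref{lem-Q} we must compute $\tors H^j(Q^\bullet)$. Let $\cC=\bigoplus_{k\ge0}\tC^\bullet(\La_k;K_0)$, a complex of graded $K_0[z]$-modules on which $z$ acts by restriction. Its terms are
\[
\cC^q=\bigoplus_{F\in\La_0,\ \dim F=q}K_0[z]/(z^{w(F)}),
\]
with generators in degree zero. Let $\cH$ be its cohomology, regarded as a complex with zero differential.

If $V$ contains a field, then $z\mapsto t$ makes $V$ a torsion-free, hence flat, $K_0[z]$-module, and $Q^\bullet=\cC\otimes_{K_0[z]}V$. Thus $H^j(Q^\bullet)=\cH^j\otimes_{K_0[z]}V$, which proves the last assertion. From now on $V$ has mixed characteristic, $K_0=\Fp$, and $e\ge c$.

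\smallskip
\textit{Step 1: there is a map $\sigma:\cH\to\cC$ of complexes of graded modules that induces the identity on cohomology.} Decompose each $\cH^q$ into graded cyclic modules, and represent each generator by a homogeneous cocycle $\gamma$. If the generator has annihilator $(z^\ell)$, then $z^\ell\gamma=\delta\eta$ for a homogeneous cochain $\eta$. Restriction of cochains is surjective, so $\eta=z^\ell\eta'$. Replace $\gamma$ by $\gamma-\delta\eta'$, which is killed by $z^\ell$. These representatives define $\sigma$.

\smallskip
\textit{Step 2: a smaller complex.} Since $e\ge c$, the ring $V/t^cV$ is an algebra over $\Fp[z]/(z^c)$ by $z\mapsto t$. It is free, with a basis lifting an $\Fp$-basis of $K$. Consequently
\[
\Phi(X)=(X/X_{\ge c})\otimes_{\Fp[z]/(z^c)}V/t^cV
\]
is an exact functor of the $\N$-graded $\Fp[z]$-module $X$. We have $\Phi(\cC)=Q^\bullet/t^cQ^\bullet$. Also $t^cQ^\bullet=t^c\tC^\bullet(B;V)$, because $w(F)\le c$ for $F\notin B$.

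By the elementary divisor theorem, $\tC^\bullet(B;\Zp)$ is the direct sum of a contractible complex and a complex $(N,d)$ of free modules with $dN\subseteq pN$. Let $\pi$ be the projection onto $N$. Put $N_V=N\otimes V$ and $\overline N=N/pN$. The differential of $\overline N$ is zero, and $\pi$ identifies $\tH^q(B;\Fp)$ with $\overline N^q$. Restriction to $B$ followed by $\pi$ defines a map of graded complexes $\rho:\cC\to\overline N[z]$, and $\Phi(\overline N[z])=N_V/t^cN_V$.

For a complex $\cX$ of $\N$-graded $\Fp[z]$-modules with a graded chain map to $\overline N[z]$, form the fiber product
\[
\Psi(\cX)=N_V\times_{N_V/t^cN_V}\Phi(\cX).
\]
It lies in a natural exact sequence
\begin{equation}\label{eq-psi}
0\to t^cN_V\to\Psi(\cX)\to\Phi(\cX)\to0 .
\end{equation}
We apply this to $\cC$ with the map $\rho$, and to $\cH$ with the map $\rho\sigma$. The maps $Q^\bullet\to\tC^\bullet(B;V)\xrightarrow{\pi}N_V$ and $Q^\bullet\to\Phi(\cC)$ define a map $Q^\bullet\to\Psi(\cC)$. It restricts to the quasi-isomorphism $t^c\tC^\bullet(B;V)\to t^cN_V$ and induces the identity on the quotient $\Phi(\cC)$. So it is a quasi-isomorphism. By \eqref{eq-psi} and the exactness of $\Phi$, the map $\Psi(\cH)\to\Psi(\cC)$ induced by $\sigma$ is one as well. Hence $H^j(Q^\bullet)\cong H^j(\Psi(\cH))$.

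In degree $k$, the map $\rho\sigma$ is the restriction $\tH^q(\La_k;\Fp)\to\tH^q(B;\Fp)$. Its kernel is the torsion submodule $\tors\cH$, which vanishes in degrees $\ge c$. Its image is the free module $\cU=\bigoplus_kU_kz^k$. Thus $\cH\cong\tors\cH\oplus\cU$, and
\[
\Psi(\cH)\cong\Phi(\tors\cH)\oplus N',
\]
where $N'\subseteq N_V$ is the inverse image of $\Phi(\cU)\subseteq N_V/t^cN_V$. The first summand has zero differential, and its $j$th term is $\bigoplus_\ell(V/t^\ell V)^{n_\ell}$. If $\{u\}$ is a basis of $N^q$ adapted to $U^q_\bullet$, then the elements $z^{\lambda(u)}\bar u$ form a basis of $\cU^q$. Therefore the elements $t^{\lambda(u)}u$ form a $V$-basis of $(N')^q$.

\smallskip
\textit{Step 3: the torsion of $H^j(N')$.} Apply Lemma~\ref{lem-normal} to $d:N^{j-1}\to N^j$. Every $s_\nu$ is positive, since $dN\subseteq pN$. Put $k_\nu=\lambda(u_\nu)$ and $l_\nu=\lambda(v_\nu)$. Up to a unit of $V$,
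\[
d(t^{k_\nu}u_\nu)=t^{es_\nu+k_\nu-l_\nu}\,(t^{l_\nu}v_\nu).
\]
For a complex of free modules over a domain, the torsion of the $j$th cohomology equals the torsion of the cokernel of the differential into degree $j$. We conclude that
\[
\tors H^j(N')\cong\bigoplus_\nu V/t^{es_\nu+k_\nu-l_\nu}V,\qquad T=\bigoplus_\nu(\Z/p^{s_\nu}\Z)\,[v_\nu].
\]

It remains to count the triples $(s_\nu,k_\nu,l_\nu)$. The classes $[v_\nu]$ with $s_\nu=s$ form a basis of $W_s$, and the image in $W_s$ of $\xi=\sum\xi_\nu[v_\nu]\in T[p^s]$ is given by the residues of the $\xi_\nu$ with $s_\nu=s$. We have $\beta(\bar u_\nu)=p^{s_\nu-1}[v_\nu]$, and $\beta$ kills the other basis elements of $\overline N^{j-1}$. So $\beta(U_k^{j-1})$ is spanned by the $p^{s_\nu-1}[v_\nu]$ with $k_\nu\le k$. It follows that $W'_{s,k}$ is spanned by the $[v_\nu]$ with $s_\nu=s$ and $k_\nu\le k$. Since $[v_\nu]$ reduces to $\bar v_\nu$, the space $W''_{s,l}$ is spanned by the $[v_\nu]$ with $s_\nu=s$ and $l_\nu\le l$. Hence $r_s(k,l)$ counts the $\nu$ with $s_\nu=s$, $k_\nu\le k$ and $l_\nu\le l$, and $m_s(k,l)$ counts those with $(s_\nu,k_\nu,l_\nu)=(s,k,l)$.
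\end{proof}

When $c=1$ we abbreviate $W'_s=W'_{s,0}$ and $W''_s=W''_{s,0}$, and put
\begin{equation}\label{eq-mpm}
m_s^-=\dim\frac{W'_s}{W'_s\cap W''_s},\qquad m_s^+=\dim\frac{W''_s}{W'_s\cap W''_s},\qquad m_s^0=\dim W_s-m_s^--m_s^+ .
\end{equation}

\begin{cor}\label{cor-sqf}
Let $V$ have mixed characteristic. The component $[H^i_\m(\VD)]_\ua$ is zero unless $\ua\le\Zo$. In that case $\La:=\La_0=(\link_\Delta G_\ua)-0$ and $B=\link_\Delta(G_\ua\cup\{0\})$, and
\[
[H^i_\m(\VD)]_\ua\cong(L/V)^b\oplus K^{n_1}\oplus\bigoplus_{s\ge1}\Bigl((V/t^{es-1}V)^{m_s^-}\oplus(V/t^{es}V)^{m_s^0}\oplus(V/t^{es+1}V)^{m_s^+}\Bigr),
\]
where $n_1=\dim_K\Ker\bigl(\tH^j(\La;K)\to\tH^j(B;K)\bigr)$. Moreover, $m_1^-=0$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm-structure} with $c=1\le e$. If some $a_v>0$, each $\La_k$ is void or a cone with vertex $v$, so all multiplicities vanish. For $\ua\le\Zo$, the descriptions of $\La_0$, $B$ and $n_1$ are immediate from the definitions. Since $W'_{s,1}=W''_{s,1}=W_s$, we have $m_s(0,1)=m_s^-$, $m_s(1,0)=m_s^+$ and $m_s(0,0)+m_s(1,1)=m_s^0$.

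Finally, let $\xi=\beta(u)$ with $u\in U_0^{j-1}$. Then $\bar\xi$ is the mod $p$ Bockstein of $u$. That operation commutes with restriction from $\La$ to $B$, so $\bar\xi\in U_0^j$. Thus $W'_1\subseteq W''_1$, and $m_1^-=0$.
\end{proof}

\subsection{Small ramification index}

The next formula needs no hypothesis on $e$ or $c$. If $G=[n]$, then $Q^\bullet$ is just $V/t^{w(\varnothing)}V$ in degree $-1$, and Lemma~\ref{lem-Q} gives the answer. So assume that $G\ne[n]$. Let $\Sigma$ be the full simplex on $[n]\sm G$, with $j$-skeleton $\Sigma^{(j)}$. An \textit{$r$-pair} consists of a set $\cX$ of $j$-faces and a set $\cY$ of $(j+1)$-faces in $\Sigma\sm B$, each with $r$ elements, such that
\[
h(\cX,\cY)=\bigl|\tH_j(\Sigma^{(j)}\cup\cY,\ \Sigma^{(j)}\sm\cX;\ \Z)\bigr|
\]
is finite.

\begin{prop}\label{prop-det}
Let $V$ have mixed characteristic. Put $d_0=0$, and for each $r\ge1$ for which $r$-pairs exist put
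\[
d_r=\min_{(\cX,\cY)}\Bigl\{e\ord_ph(\cX,\cY)+\sum_{F\in\cX}w(F)-\sum_{F\in\cY}w(F)\Bigr\},
\]
the minimum being over $r$-pairs. Then $[H^i_\m(R)]_\ua\cong(L/V)^b\oplus\bigoplus_{r\ge1}V/t^{d_r-d_{r-1}}V$. In particular, the lengths and multiplicities of the summands depend on $V$ only through $p$ and $e$.
\end{prop}

\begin{proof}
The complex $\tC^\bullet(\Sigma;V)$ is exact and maps onto $Q^\bullet$. The kernel is free on the elements $t^{w(F)}F$ with $F\in\Sigma\sm B$, and its $(j+1)$st cohomology is $H^j(Q^\bullet)$. Its differential from degree $j$ to degree $j+1$ has entries $[F:F']\,t^{w(F)-w(F')}$, where $[F:F']$ is the incidence number.

The minor of this matrix indexed by $\cX$ and $\cY$ is the corresponding minor of the incidence matrix, multiplied by $t$ to the power $\sum_\cX w-\sum_\cY w$. That submatrix of the incidence matrix presents the relative homology group defining $h(\cX,\cY)$. Its determinant is therefore $\pm h(\cX,\cY)$ when the group is finite, and zero otherwise. So the $r\times r$ minors generate $t^{d_r}V$. The Smith normal form and Lemma~\ref{lem-Q} finish the proof.
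\end{proof}

\subsection{Examples}

Let $B_s$ be a triangulation of the Moore space obtained by attaching a disk to a circle by a map of degree $p^s$. For $p^s=2$ this is the real projective plane.

\begin{examp}\label{ex-moore}
Every simplicial pair $B\subseteq\La$ on $[n]$ arises in Corollary~\ref{cor-sqf} at $\ua=\Zo$: take $\Delta$ to be the union of $\La$ and the cone over $B$ with vertex $0$. Let $B=B_s$ and $i=3$, so that $j=2$, $b=0$ and $T=\Z/p^s\Z$. The spaces $W_s$, $\tH^1(B;\Fp)$ and $\tH^2(B;\Fp)$ are one-dimensional. We have $W'_s\neq0$ exactly when $U^1_0\ne0$, and $W''_s\ne0$ exactly when $U_0^2\ne0$. Write $H=[H^3_\m(\VD)]_\Zo$.
\begin{enumerate}
\item If $\La=B$, then $H\cong V/t^{es}V$.
\item Form $\La$ by adding to $B$ a cone over the original circle. Then $\La$ is a two-dimensional complex homotopy equivalent to $S^2$. Restriction to $B$, with coefficients in $\Fp$, is zero in degree $1$ and bijective in degree $2$. Hence $H\cong V/t^{es+1}V$.
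\item Let $s\ge2$. The $p^{s-1}$th power map of the complex unit disk induces a map $B_s\to B_1$ that is the identity on the circle. Let $\La$ be the simplicial mapping cylinder of a simplicial approximation to it. Restriction to $B$ is bijective in degree $1$ and zero in degree $2$. Hence $H\cong K\oplus V/t^{es-1}V$.
\end{enumerate}
Thus every cyclic summand permitted by Corollary~\ref{cor-sqf} occurs, for every $V$ of mixed characteristic.
\end{examp}

\begin{examp}\label{ex-sharp}
Let $J$ be generated by $t^c$ and the Stanley-Reisner ideal of $B_1$ in the variables $\ux$. For $\ua=\Zo$ we have $\La_k=B_1$ for $k<c$, while $B$ is void. By Lemma~\ref{lem-Q},
\[
[H^3_\m(R)]_\Zo\cong\tH^2(B_1;V/t^cV)\cong V/t^{\min\{e,c\}}V .
\]
The formula of Theorem~\ref{thm-structure} gives $V/t^cV$. It therefore fails for this ideal whenever $e<c$.
\end{examp}

\section{Local cohomology over an arbitrary ring}\label{sec-general}

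We return to Notation~\ref{not-general}. The ring $S$ need not be graded, and it need not be flat over $A$. Lemma~\ref{lem-E}(d) limits the effect of this to a single correction term.

\subsection{A universal coefficient theorem}

\begin{thm}\label{thm-uct}
For every monomial ideal $I$ there are exact sequences of $S$-modules
\[
0\to\Ext^1_A(M_{i-1},E)\to H^i_\n(S/IS)\to\Hom_A(M_i,E)\to0 .
\]
If $I=I_\Delta$, then $H^i_\n(S/IS)\cong\tH^{i-1}(\Delta;\sE)$ as $S$-modules, where $\sE(F)=E_F$ and the maps of $\sE$ are the inclusions.
\end{thm}

\begin{proof}
Since $D_\bullet$ is a bounded complex of free modules, there is a spectral sequence
\[
\Ext_A^r(M_q,E)\Longrightarrow H^{r+q}(\Hom_A(D_\bullet,E)).
\]
It is natural in $E$, and hence $S$-linear. By Lemma~\ref{lem-E}, the abutment is $H_\n^{r+q}(S/IS)$ and only the columns $r=0,1$ can be nonzero. This gives the exact sequences.

Now let $I=I_\Delta$. The mapping cone of the map $D_\bullet\to D'_\bullet$ of Lemma~\ref{lem-M}(d) is bounded and exact. By Lemma~\ref{lem-E}(b), the functors $\Ext_A^r(-,E)$ with $r\ge1$ vanish on its terms. It therefore stays exact under $\Hom_A(-,E)$. So $H^i_\n(S/IS)\cong H^i(\Hom_A(D'_\bullet,E))$, and $\Hom_A(D'_i,E)=\bigoplus_{F\in\Delta,\,|F|=i}E_F$.
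\end{proof}

\begin{rmk}\label{rmk-recover}
Take $S=V[\ux]$ and $\uy=t,\ux$. The second isomorphism preserves the $\Z^n$-grading if we account for the twist in $D_\bullet$ by writing $E=(L/tV)[x_1^{-1},\ldots,x_n^{-1}]$. Then $[E_F]_\ua=0$ unless $\ua\le\Zo$ and $G_\ua\subseteq F$. In that case it is $L/tV$ if $0\in F$, and $V/tV$ if $0\notin F$. The resulting sheaf on $\link_\Delta G_\ua$ is the quotient of the sheaf in \cite[Thm.~4.21]{HS26} by the subsheaf equal to $tV$ on the closed star of $0$ and to zero elsewhere. That subsheaf has no cohomology, since the star is void or a cone. So Theorem~\ref{thm-uct} contains the formula of Hochster and Strahan, and it also records multiplication by the variables.
\end{rmk}

\subsection{Vanishing and finiteness}

A \textit{Serre class} is a nonempty class of $S$-modules closed under submodules, quotients and extensions. Examples are the zero modules, the modules of finite length, the finitely generated modules, and the modules killed by some power of a given ideal.

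\begin{lemma}\label{lem-serreclass}
Let $\cS$ be a Serre class and let $M$ be a finitely generated graded $A$-module.
\begin{enumerate}[label=(\alph*)]
\item $\Hom_A(M,E)\in\cS$ if and only if $\Hom_A(A/\fP,E)\in\cS$ for every graded prime $\fP\in\Supp M$.
\item $\Ext^1_A(M,E)\in\cS$ if and only if $\Ext^1_A(A/\fP,E)\in\cS$ for every $\fP\in\Ass M$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a graded prime $\fP$, a finitely generated graded torsion-free $A/\fP$-module embeds in a finite direct sum of twists of $A/\fP$. Indeed, a maximal independent set of homogeneous elements spans a free submodule, and some nonzero homogeneous element multiplies the whole module into it.

(a) The ``if'' part follows from a graded prime filtration of $M$. For the converse, use descending induction on $\fP\in\Supp M$. The module $M/\fP M$ has positive rank over $A/\fP$. By the first paragraph, applied to its quotient by torsion, $M$ maps onto a twist of $\fB/\fP$ for some graded ideal $\fB\supsetneq\fP$. Then $\Hom_A(\fB/\fP,E)$ embeds in $\Hom_A(M,E)$, so it lies in $\cS$. The induction hypothesis and the ``if'' part give $\Hom_A(A/\fB,E)\in\cS$. Hence $\Hom_A(A/\fP,E)\in\cS$.

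(b) By Lemma~\ref{lem-E}(d), the functor $\Ext^1_A(-,E)$ carries injections of finitely generated graded modules to surjections. This proves ``only if.'' For the converse, assume $M\ne0$, choose $\fP$ maximal in $\Ass M$, and put $M'=\Ann_M\fP$. Its only associated prime is $\fP$, so it is torsion-free over $A/\fP$. By the first paragraph, $\Ext^1_A(M',E)$ is a quotient of a finite sum of copies of $\Ext^1_A(A/\fP,E)$, and so lies in $\cS$. Multiplication by generators of $\fP$ embeds $M/M'$ in a finite sum of twists of $M$. Thus $\Ass(M/M')\subseteq\Ass M$, and $\Ext^1_A(M/M',E)\in\cS$ by Noetherian induction. Hence $\Ext^1_A(M,E)\in\cS$.
\end{proof}

\begin{thm}\label{thm-criterion}
Let $\cS$ be a Serre class. Then $H^i_\n(S/IS)\in\cS$ if and only if, for every $\ua\in\Z^m$ and for $j=i-|G_\ua|-1$, both
\[
\Hom_\Z\bigl(\tH_j(\Delta_\ua;\Z),\,E_{G_\ua}\bigr)\qquad\text{and}\qquad\Ext^1_\Z\bigl(\Soc_{j-1}(\ua),\,E_{G_\ua}\bigr)
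\]
belong to $\cS$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm-uct}, $H^i_\n(S/IS)\in\cS$ if and only if $\Hom_A(M_i,E)$ and $\Ext^1_A(M_{i-1},E)$ lie in $\cS$.

We have $\Hom_A(A/(\p A+P_F),E)=\Ann_{E_F}\p$, and this module increases with $F$. By Lemmas~\ref{lem-serreclass}(a) and~\ref{lem-M}(b), $\Hom_A(M_i,E)\in\cS$ if and only if $\Ann_{E_{G_\ua}}\p\in\cS$ for all $\ua$ and all $\p\in\Supp_\Z\tH_j(\Delta_\ua;\Z)$. Decomposing this group into cyclic groups, we see that this is the first condition.

By Lemmas~\ref{lem-serreclass}(b), \ref{lem-E}(b),(c) and~\ref{lem-M}(c), $\Ext_A^1(M_{i-1},E)\in\cS$ if and only if $E_{G_\ua}/pE_{G_\ua}\in\cS$ whenever $\Soc_{j-1}(\ua)$ has an element of prime order $p$. In the same way, this is the second condition.
\end{proof}

If $\Soc_{j-1}(\ua)$ were replaced by all of $\tH_{j-1}(\Delta_\ua;\Z)$, the two modules would be the universal coefficient terms of $\tH^j(\Delta_\ua;E_{G_\ua})$. Example~\ref{ex-RP3} shows that this replacement makes the theorem false.

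\subsection{Cohen-Macaulay local rings}

\begin{defn}\label{def-vertical}
Let $(S,\m)$ be a Cohen-Macaulay local ring of residual characteristic $p>0$, and let $\uy$ be a system of parameters. A set $F\subseteq[m]$ is \textit{vertical} if $\dim S/(pS+P_FS)=|F|$. Since $S/P_FS$ is Cohen-Macaulay of dimension $|F|$, it is equivalent that $p$ lie in a minimal prime of $S/P_FS$, or that $p$ be a zerodivisor on it.
\end{defn}

For $S=V[\ux]_\m$ in mixed characteristic and $\uy=t,\ux$, the vertical sets are those that omit the vertex $0$.

\begin{cor}\label{cor-vanish}
In the setting of Definition~\ref{def-vertical}, $H^i_\m(S/IS)=0$ if and only if, for every $\ua\in\Z^m$ and for $j=i-|G_\ua|-1$:
\begin{enumerate}
\item $\tH_j(\Delta_\ua;\Zp)=0$, and
\item if $G_\ua$ is vertical, then $\Soc_{j-1}(\ua)$ has no element of order $p$.
\end{enumerate}
\end{cor}

\begin{proof}
The module $E_F\cong H^{|F|}_\m(S/P_FS)$ is nonzero, and each of its elements is killed by a power of $p$. Let $H$ be a finitely generated abelian group. Then $\Hom_\Z(H,E_F)=0$ if and only if $H\otimes\Zp=0$. Also, $\Ext^1_\Z(H,E_F)=0$ if and only if $H$ has no element of order $p$ or $E_F=pE_F$. Top local cohomology is right exact, so
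\[
E_F/pE_F\cong H_\m^{|F|}\bigl(S/(pS+P_FS)\bigr).
\]
This is nonzero exactly when $F$ is vertical. Now apply Theorem~\ref{thm-criterion} to the class of zero modules.
\end{proof}

\begin{examp}\label{ex-RP3}
Every nonvoid simplicial complex $\Gamma$ on $[m]$ is the collection of vertical sets for some regular local ring. To see this, let $g$ be the sum of the monomials $Y^F$ over the minimal non-faces of $\Gamma$, and put $S=\Z_p[[Y_1,\ldots,Y_m]]/(p-g)$. The variables give a regular system of parameters, and $F$ is vertical exactly when $g\in P_F$, that is, when $F\in\Gamma$. Rings of this shape are combined with the projective plane, for a different purpose, in \cite{Ma26}.

Let $p=2$, let $\Theta$ triangulate real projective $3$-space, and let $\Delta$ be its suspension, with new vertices $v$ and $v'$. We apply Corollary~\ref{cor-vanish} to $I_\Delta$ with $i=4$. A face $G$ that meets $\Theta$ has as its link a sphere of dimension $4-|G|$, and imposes no condition. For $G=\varnothing$ we have $\tH_3(\Delta;\Z)=0$. The group $\tH_2(\Delta;\Z)=\Z/2\Z$ is mapped isomorphically to $\tH_1(\Theta;\Z)$ by $\mu_v$, so $\Soc_2(\Zo)=0$. For $G=\{v\}$ or $\{v'\}$ the link is $\Theta$. Here $\tH_2(\Theta;\Z)=0$, and all of $\tH_1(\Theta;\Z)=\Z/2\Z$ lies in $\Soc_1$, because vertex links in $\Theta$ are connected. Hence
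\[
H^4_\m(S/I_\Delta S)=0\iff\text{neither $\{v\}$ nor $\{v'\}$ is vertical.}
\]
Both cases occur for regular local rings of mixed characteristic. The vanishing case occurs even though $\varnothing$ is vertical and $\tH_2(\Delta;\Z)$ has $2$-torsion.
\end{examp}

\section{Serre conditions and the Buchsbaum property}\label{sec-serre}

Throughout this section $\Delta$ is nonvoid.

\subsection{Serre conditions}

Recall that $R$ satisfies $(\mathrm S_k)$ if $\depth R_\q\ge\min\{k,\dim R_\q\}$ for all primes $\q$. The following theorem extends \cite[Thm.~5.18]{HS26}, with vertical faces in the role of the faces that omit $0$. As in that paper, the proof reduces to depths of links over residue fields.

\begin{thm}\label{thm-serre}
In the setting of Definition~\ref{def-vertical}, let $R=S/I_\Delta S$ and $k\ge2$. Then $R$ satisfies $(\mathrm S_k)$ if and only if $\Delta$ is pure and the following hold for every $F\in\Delta$, where $\Gamma_F=\link_\Delta F$.
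\begin{enumerate}
\item If $F$ is vertical, then $\tH^j(\Gamma_F;\Fp)=0$ for $j<\min\{k-1,\dim\Gamma_F\}$.
\item If $F$ is not vertical, then $\tH^j(\Gamma_F;\Q)=0$ for $j<\min\{k-1,\dim\Gamma_F\}$, and $\tH^j(\Gamma_F;\Fp)=0$ for $j<\min\{k-2,\dim\Gamma_F\}$.
\end{enumerate}
\end{thm}

\begin{proof}
For a prime $\q\supseteq P_FS$ put $h(F,\q)=\dim(S/P_FS)_\q=\dim S_\q-m+|F|$. Let $\q$ be a prime containing $I_\Delta S$, with residue field $\kappa$, and let $G=\{v:y_v\notin\q\}$. Then $G\in\Delta$, and $\q\supseteq P_FS$ if and only if $F\supseteq G$.

The ideal $I_\Delta S_\q$ is generated by the monomials of the non-faces of $\Gamma_G$ in the regular sequence $(y_v:v\notin G)$. By Lemma~\ref{lem-E}(a), their Taylor complex resolves $R_\q$. After tensoring with $\kappa$, it becomes the complex that computes the Betti numbers of $\kappa[\Gamma_G]$ over $\kappa[Y_v:v\notin G]$. The two projective dimensions therefore agree, and the Auslander-Buchsbaum formula gives
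\[
\depth R_\q=h(G,\q)+\depth\kappa[\Gamma_G].
\]
Since $\Spec R$ is the union of the sets $\Spec S/P_FS$ for $F\in\Delta$, we also have $\dim R_\q=h(G,\q)+\dim\Gamma_G+1$.

If $F$ is a facet and $\q$ is minimal over $P_FS$, then $G=F$, because each $y_v$ with $v\in F$ is a nonzerodivisor modulo $P_FS$. So $\q$ is a minimal prime of $R$ with $\dim S/\q=|F|$. A catenary local ring satisfying $(\mathrm S_2)$ is equidimensional \cite[Cor.~5.10.9]{EGA}. Hence $(\mathrm S_k)$ forces $\Delta$ to be pure, and we may assume purity from now on.

By Hochster's formula, $\depth\kappa[\Gamma_G]\ge r$ if and only if $\tH^j(\Gamma_F;\kappa)=0$ for all faces $F\supseteq G$ and all $j<r-|F\sm G|-1$. Take $r=\min\{k-h(G,\q),\dim\Gamma_G+1\}$ and use purity. We find that $R$ satisfies $(\mathrm S_k)$ if and only if, for every $F\in\Delta$ and every prime $\q\supseteq P_FS$ with residue field $\kappa$,
\[
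\tH^j(\Gamma_F;\kappa)=0\quad\text{for }j<\min\{k-1-h(F,\q),\ \dim\Gamma_F\}.
\]
The vanishing depends only on the characteristic of $\kappa$, which is $0$ or $p$, and vanishing over $\Fp$ implies vanishing over $\Q$. If $F$ is vertical, characteristic $p$ occurs with $h(F,\q)=0$, which gives (1). Otherwise the least value of $h(F,\q)$ is $0$ in characteristic zero, and it is $1$ in characteristic $p$ by the principal ideal theorem. This gives (2).
\end{proof}

\subsection{The Buchsbaum property}

We use two facts from \cite[Ch.~I, \S2]{SV86} about a quotient $R$ of a local ring $(S,\m,K)$. If $R$ is Buchsbaum, then $\m H^i_\m(R)=0$ for $i<\dim R$, so these modules have finite length. Conversely, $R$ is Buchsbaum if the natural maps $\Ext^i_S(K,R)\to H^i_\m(R)$ are surjective for $i<\dim R$.

For Stanley-Reisner rings over a field, Schenzel \cite{Sch81} proved that finite length already suffices. The next theorem identifies the additional obstruction in mixed characteristic. The truncation argument in its proof follows \cite{Sch82}.

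\begin{thm}\label{thm-buchs}
Let $V$ have mixed characteristic, let $d=\dim\Delta$, and let $R=\VD$. Then $R_\m$ is Buchsbaum if and only if $H^i_\m(R)$ has finite length for $i\le d$ and one of the following holds.
\begin{enumerate}
\item The groups $\tH^j(\link_\Delta\{0\};\Z)$ have no $p$-torsion.
\item We have $e=1$, and for $\ua=\Zo$ and every $j$,
\[
W'_1=W''_1,\qquad W'_2=W_2,\qquad W''_2=0,\qquad W_s=0\ \text{ for }s\ge3 .
\]
\end{enumerate}
\end{thm}

\begin{proof}
We have $\dim R_\m=d+1$, so finite length is necessary, and we assume it. For $\ua\le\Zo$, the component $[H^i_\m(R)]_\ua$ depends only on $G_\ua$. Each nonempty $G_\ua$ arises from infinitely many $\ua$. So for $i\le d$, the module $H^i_\m(R)$ is concentrated in degree $\Zo$, and it has no summand $L/V$.

We claim that $R_\m$ is Buchsbaum if and only if $tH^i_\m(R)=0$ for $i\le d$. Only sufficiency needs proof. Let $S=V[\ux]$, and let $C\subseteq\Cv^\bullet(t,\ux;R)$ be the canonical truncation in cohomological degrees $\le d$. Grade it by total degree in $\ux$. Its cohomology lies in degree zero, so the maps $C\leftarrow C_{\ge0}\to C_{\ge0}/C_{>0}$ are quasi-isomorphisms of complexes of $S$-modules. The last complex consists of modules over $S/(\ux)=V$. Since $V$ has global dimension one, that complex is isomorphic in the derived category to the sum of its shifted cohomology modules.

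If these are $K$-vector spaces, every class in $H^i_\m(R)$ with $i\le d$ is therefore the image of $1$ under a morphism $K[-i]\to\Cv^\bullet(t,\ux;R)$ in the derived category of $S$. The group of such morphisms is $\Ext^i_S(K,R)$. So $\Ext^i_S(K,R)\to H^i_\m(R)$ is surjective. Localizing at $\m$ proves the claim.

Now apply Corollary~\ref{cor-sqf} with $\ua=\Zo$. The complex $B=\link_\Delta\{0\}$ has dimension at most $d-1$. Hence every summand $\Z/p^s\Z$ of its cohomology contributes a cyclic summand to some $H^i_\m(R)$ with $i\le d$. The length of that summand is $es$, $es+1$, or, only when $s\ge2$, $es-1$. It is killed by $t$ in exactly two cases: the length is $es$ with $e=s=1$, or it is $es-1$ with $e=1$ and $s=2$. By \eqref{eq-mpm}, all the summands are of these two kinds if and only if (1) or (2) holds.
\end{proof}

\begin{examp}
Let $p=2$, and let $\Delta$ be the cone with vertex $0$ over a triangulated real projective plane. Then $R=\VD$ has dimension $4$. For a nonempty face $G$ of the projective plane, $\La=B$ is a sphere of dimension $2-|G|$, and it contributes only to $H^4_\m(R)$. By Corollary~\ref{cor-sqf} and Example~\ref{ex-moore}(1), the only nonzero local cohomology module below the top is $H^3_\m(R)\cong V/t^eV$. This has finite length for every such $V$, but $R_\m$ is Buchsbaum if and only if $e=1$.
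\end{examp}

\end{document}
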